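\documentclass{amsart}

\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\topdeg}{top}

\begin{document}

\title[Noether numbers and subgroups in arbitrary characteristic]
{Noether numbers and reduction to subgroups in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $V$ an $n$-dimensional $G$-module over an arbitrary field. The Noether number $\beta(G,V)$ is the least $d$ such that the polynomial invariants are generated in degree at most $d$, and $\sigma(G,V)$ is the least $d$ such that the invariants of degree at most $d$ define the null cone. We prove that
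$$\beta(G,V)\le n\,[G:H]\,\beta(H,V)$$
for every subgroup $H$ of $G$, which answers a question of Heged\H{u}s, Mar\'oti and Pyber. Examples show that the right side cannot be divided by any constant greater than $2$. The inequality comes from the bound $\beta\le\max\{\sigma,n(\sigma-1)\}$, which replaces $|G|$ by $\sigma$ in the degree bound of Symonds and which we deduce from his regularity theorem. For a reductive group in characteristic zero whose invariant ring has dimension $r$, the same argument gives $\beta\le r\sigma$ in place of Derksen's bound $\frac38r\sigma^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $V\neq0$ a finite dimensional $G$-module over a field $\F$. We write $\F[V]$ for the symmetric algebra of $V^*$ and $\F[V]^G$ for its subalgebra of invariants. The Noether number $\beta(G,V)$ is the least $d$ such that the invariants of degree at most $d$ generate $\F[V]^G$. We denote by $\sigma(G,V)$ the least $d$ such that $\F[V]^G$ is a finite module over the subalgebra which they generate. Equivalently, the homogeneous invariants of degrees $1,\ldots,d$ have no common zero except the origin over the algebraic closure of $\F$. Clearly $\sigma(G,V)\le\beta(G,V)$. We speak of the modular case when the characteristic of $\F$ divides $|G|$.

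Noether \cite{Noe} proved in 1916 that $\beta(G,V)\le|G|$ in characteristic zero. Fleischmann \cite{Fl} and Fogarty \cite{Fo} extended this to every non-modular characteristic. Most improvements of Noether's bound proceed by induction on the group, using the reduction lemmas of Schmid \cite{Sch} and Sezer \cite{Se} and their refinements by Cziszter and Domokos \cite{CD1}. The basic one says that, in the non-modular case,
\begin{equation}\label{eq:schmid}
\beta(G,V)\le[G:H]\,\beta(H,V)\qquad\text{for every subgroup }H\le G.
\end{equation}

In the modular case \eqref{eq:schmid} fails already for $H=1$, since Richman \cite{R2} showed in 1996 that $\beta(G,V)$ is unbounded as $V$ varies. In 2011, Symonds \cite{Sy} proved that $\F[V]^G$ has Castelnuovo--Mumford regularity at most zero and deduced that
\begin{equation}\label{eq:symonds}
\beta(G,V)\le\dim(V)(|G|-1)
\end{equation}
whenever $\dim(V)\ge2$ and $|G|\ge2$. One of the three questions at the end of the paper \cite{HMP} of Heged\H{u}s, Mar\'oti and Pyber asks whether the same factor $\dim(V)$ also repairs the reduction lemma.

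\begin{question}\label{question1}
Does $\beta(G,V)\le\dim(V)\,[G:H]\,\beta(H,V)$ hold over every field and for every subgroup $H$ of $G$?
\end{question}

The results just quoted cover the non-modular case and the case $H=1$. Our first theorem gives a positive answer in general. It allows the smaller number $\sigma(H,V)$ on the right side, and it gives more when $H$ is normal. For a finite group $Q$, let $\sigma(Q)$ be the maximum of $\sigma(Q,W)$ over all $Q$-modules $W$ over $\F$. One has $\sigma(Q)\le|Q|$ in every characteristic.

\begin{theorem}\label{theorem1}
Let $G$ be a finite group, $H$ a subgroup, and $V$ a $G$-module of dimension $n\ge1$ over any field. Put $m=[G:H]\,\sigma(H,V)$. Then
$$\beta(G,V)\le\max\{m,\,n(m-1)\}\le n\,[G:H]\,\beta(H,V).$$
If $H$ is normal in $G$, the same holds with $m=\sigma(G/H)\,\sigma(H,V)$.
\end{theorem}

Next we describe the bound behind Theorem \ref{theorem1}. It is easy to pass from $H$-invariants which define the null cone to $G$-invariants which do so. However, the bounds of \cite{Sy} are expressed in terms of a homogeneous system of parameters, that is, exactly $n$ such invariants. The usual way to extract parameters from a longer list is to raise all its members to a common degree, and this degree can be exponential in $\sigma(G,V)$. We show that the extraction is unnecessary. However long the list is, only its $n$ largest degrees matter.

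\begin{theorem}\label{theorem2}
Let $G$ be a finite group and $V$ a $G$-module of dimension $n\ge1$ over any field. Let $f_1,\ldots,f_s$ be homogeneous invariants of degrees $d_1\ge\cdots\ge d_s\ge1$ such that $\F[V]^G$ is a finite $\F[f_1,\ldots,f_s]$-module. Then this module is generated in degree at most $\sum_{i=1}^n(d_i-1)$. In particular, with $\sigma=\sigma(G,V)$,
$$\sigma\le\beta(G,V)\le\max\{\sigma,\,n(\sigma-1)\}.$$
If $n\ge2$ and $\sigma\ge2$, then $\F[V]^G$ has a presentation with generators of degree at most $n(\sigma-1)$ and relations of degree at most $2n(\sigma-1)$.
\end{theorem}

The case $s=n$ of the first assertion is due to Symonds \cite{Sy}. Since $\sigma(G,V)\le|G|$, Theorem \ref{theorem2} contains \eqref{eq:symonds}. It is often far stronger. For example, G\"obel \cite{Go} proved a quadratic degree bound for permutation modules. In the modular case his argument does not pass to submodules, because restriction of invariants need not be surjective. Theorem \ref{theorem2} does apply to them.

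\begin{corollary}\label{corollary1}
Let $V$ be an $n$-dimensional submodule, $n\ge1$, of a permutation module for $G$ in which every orbit on the basis has size at most $N$. Then $\beta(G,V)\le\max\{N,\,n(N-1)\}$.
\end{corollary}

For the Specht module $S^{(t-j,j)}$ of the symmetric group $S_t$ this gives $\beta\le\binom tj^2$ over every field, whereas \eqref{eq:symonds} involves $t!$.

Our next topic is reductive groups in characteristic zero. Here $\beta(G,V)$ and $\sigma(G,V)$ are again defined by generation and by finiteness of $\F[V]^G$. The extraction of parameters is the reason why the bound of Popov \cite{Po} involves $\operatorname{lcm}(1,\ldots,\sigma)$. In 2001, Derksen \cite{De} used Hilbert series to prove $\beta\le\max\{2,\frac38r\sigma^2\}$, where $r=\dim\F[V]^G$. The proof of Theorem \ref{theorem2} gives a bound which is linear in $\sigma$.

\begin{theorem}\label{theorem3}
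Let $G$ be a reductive group over an algebraically closed field of characteristic zero, and $V$ a finite dimensional rational $G$-module with $r=\dim\F[V]^G\ge1$. Then
$$\beta(G,V)\le r\,\sigma(G,V).$$
\end{theorem}

Finally, we show that all these bounds have the right order of magnitude.

\begin{theorem}\label{theorem4}
Let $\F$ be algebraically closed.
\begin{enumerate}
\item Suppose that $\F$ has characteristic $p>0$. For every power $q$ of $p$ and every $l\ge3$ there are finite groups $H\le G$ and a $G$-module $V$ with $\dim(V)=2l$, $[G:H]=p$, $\beta(H,V)=q$ and
$$\beta(G,V)=\frac{p-1}{2p}\,\dim(V)\,[G:H]\,\beta(H,V).$$

\item For all $n,d\ge2$ with $d$ invertible in $\F$ there are a finite group $G$ and an $n$-dimensional $G$-module $V$ with $\sigma(G,V)=d$ and
$$\beta(G,V)\ge(n-1)(d-1)+1.$$
\end{enumerate}
\end{theorem}

Thus none of the three factors in Question \ref{question1} can be weakened by more than a constant, and the coefficient $1$ of $n\sigma$ in Theorem \ref{theorem2} and of $r\sigma$ in Theorem \ref{theorem3} is optimal.

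\section{Preliminaries}

We fix notation here and state the known results on which the proofs depend.

A graded algebra is a finitely generated commutative algebra $A=\bigoplus_{j\ge0}A_j$ with $A_0=\F$. It need not be generated in degree one. We put $\m=\bigoplus_{j>0}A_j$. For a graded $A$-module $M$, let
$$\topdeg(M)=\sup\{j:M_j\ne0\},$$
with $\topdeg(0)=-\infty$. The shifted module $M(-d)$ has $M(-d)_j=M_{j-d}$. We write $H^i_\m(M)$ for local cohomology and set
$$a_i(A)=\topdeg\bigl(H^i_\m(A)\bigr).$$

Let $f=(f_1,\ldots,f_s)$ be homogeneous elements of $A$ of positive degrees $d_1,\ldots,d_s$. Their Koszul complex $K_\bullet$ has terms
$$K_j=\bigoplus_{I\subset\{1,\ldots,s\},\ |I|=j}A\Bigl(-\sum_{i\in I}d_i\Bigr)$$
and differentials of degree zero. We denote its homology by $H_j(f;A)$. The following standard facts can be found in \cite{BH}.

\begin{itemize}
\item $H_0(f;A)=A/(f_1,\ldots,f_s)$, and each $H_j(f;A)$ is a finite module over this ring.

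\item Homogeneous elements generate $A$ as an $\F[f_1,\ldots,f_s]$-module if and only if their images span $H_0(f;A)$. Hence this module is finite if and only if $H_0(f;A)$ has finite length, and then $s\ge\dim A$.

\item If $S=\F[T_1,\ldots,T_s]$, with $\deg T_i=d_i$, acts on $A$ through $T_i\mapsto f_i$, then $H_j(f;A)\cong\operatorname{Tor}^S_j(A,\F)$ as graded vector spaces.

\item $H^i_\m(A)=0$ for $i>\dim A$. If $A$ is Cohen--Macaulay of dimension $r$, then $H^i_\m(A)=0$ for $i\ne r$, and $a_r(A)$ is the degree of the Hilbert series of $A$ as a rational function.
\end{itemize}

For finite $G$, the ring $\F[V]$ is a finite $\F[V]^G$-module. So $\dim\F[V]^G=\dim(V)$, and $\sigma(G,V)\le d$ holds exactly when $\F[V]$ is integral over the algebra generated by the invariants of degree at most $d$. Neither $\beta(G,V)$ nor $\sigma(G,V)$ changes under extension of the field.

The first lemma is the regularity theorem of Symonds. It is the deep input of this paper.

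\begin{lemma}\label{lemma1}{\rm(\cite{Sy})}
For every finite group $G$ and every finite dimensional $G$-module $V$ over any field, $a_i(\F[V]^G)\le-i$ for all $i\ge0$.
\end{lemma}

\begin{lemma}\label{lemma2}
Let $G$ and $V$ be as in Theorem \ref{theorem3}. Then $\F[V]^G$ is Cohen--Macaulay, and its Hilbert series has degree at most zero.
\end{lemma}

\begin{proof}
The first statement is the theorem of Hochster and Roberts \cite{HR}, and the second is due to Kempf \cite{Ke}.
\end{proof}

\begin{lemma}\label{lemma3}{\rm(\cite{R1,CH})}
Let $\F$ have characteristic $p>0$ and let $l\ge3$. Let a generator of the cyclic group $C_p$ act on $\F[X_1,Y_1,\ldots,X_l,Y_l]$ by $X_i\mapsto X_i+Y_i$ and $Y_i\mapsto Y_i$, where all variables have degree one. The Noether number of this action is $l(p-1)$.
\end{lemma}

The reduction lemma for $\sigma$ holds in every characteristic. It is known, see Cziszter and Domokos \cite{CD2} and Elmer and Kohls \cite{EK}, and we include the short proof.

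\begin{lemma}\label{lemma4}
Let $H$ be a subgroup of a finite group $G$, and $V\ne0$ a $G$-module.
\begin{enumerate}
\item $\sigma(G,V)\le[G:H]\,\sigma(H,V)$. In particular $\sigma(G)\le|G|$.

\item If $H$ is normal, then $\sigma(G,V)\le\sigma(G/H)\,\sigma(H,V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=\sigma(H,V)$ and $W=\bigoplus_{j=1}^e\F[V]^H_j$. Then $\F[V]$ is integral over the algebra generated by $W$. So it suffices to show that the homogeneous elements of $W$ are integral over the algebra generated by the $G$-invariants of the stated degrees.

(1) A homogeneous element $w\in W$ is a root of the monic polynomial
$$\prod_{gH\in G/H}(T-gw).$$
Its coefficients are homogeneous $G$-invariants of degree at most $[G:H]\,e$.

(2) Now $W$ is a $G/H$-module, and its inclusion in $\F[V]$ extends to a $G$-equivariant algebra homomorphism $\theta:\operatorname{Sym}(W)\to\F[V]$. The algebra $\operatorname{Sym}(W)$ is integral over the subalgebra generated by some invariants $u_1,\ldots,u_t$ of degree at most $\sigma(G/H)$ in $W$. Therefore the elements of $W$ are integral over $\F[\theta(u_1),\ldots,\theta(u_t)]$. The homogeneous components of each $\theta(u_i)$ are $G$-invariants of degree at most $\sigma(G/H)\,e$.
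\end{proof}

\section{On $\beta(G,V)$ and $\sigma(G,V)$}

This section contains the proofs of Theorems \ref{theorem2} and \ref{theorem3}. We compare a complex with the local cohomology of its terms. This is a standard device in the theory of regularity, going back at least to Gruson, Lazarsfeld and Peskine \cite{GLP}. Chardin and Symonds \cite{CS} used related estimates for syzygies of non-modular invariants. What matters here is that the estimate for $H_j$ involves at most $\dim A+j$ of the degrees, whatever the value of $s$.

\begin{lemma}\label{lemma5}
Let $A$ be a graded algebra of dimension $r$. Let $f_1,\ldots,f_s$ be homogeneous elements of degrees $d_1\ge\cdots\ge d_s\ge1$ such that $A/(f_1,\ldots,f_s)$ has finite length. Then for every $j\ge0$,
$$\topdeg\bigl(H_j(f;A)\bigr)\le\max\{a_i(A)+d_1+\cdots+d_{i+j}\ :\ 0\le i\le r,\ i+j\le s\},$$
where the maximum of the empty set is $-\infty$.
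\end{lemma}

\begin{proof}
Let $C^\bullet$ be the \v{C}ech complex on a finite set of homogeneous generators of $\m$. It is a bounded complex of flat graded $A$-modules with $C^0=A$. For $i>0$, the term $C^i$ is a direct sum of localizations of $A$ at homogeneous elements of $\m$. Moreover $H^i(C^\bullet\otimes_AM)=H^i_\m(M)$ for every graded module $M$.

Form the bounded double complex $D^{i,-k}=C^i\otimes_AK_k$. Its differentials preserve the grading. We compute the cohomology of the total complex in two ways.

{\bf Step 1.} Take homology in the Koszul direction first. By flatness the result is $C^i\otimes_AH_k(f;A)$. The module $H_k(f;A)$ has finite length, so a power of $\m$ annihilates it. Hence the tensor product is zero for $i>0$, and
$$H^{-j}(\operatorname{Tot}D)\cong H_j(f;A)$$
as graded modules.

{\bf Step 2.} Take cohomology in the \v{C}ech direction first. The result in position $(i,-k)$ is
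$$H^i_\m(K_k)=\bigoplus_{|I|=k}H^i_\m(A)\Bigl(-\sum_{t\in I}d_t\Bigr).$$
This module is zero if $i>r$ or $k>s$. Otherwise its top degree is at most $a_i(A)+d_1+\cdots+d_k$. By the spectral sequence of the double complex, $H^{-j}(\operatorname{Tot}D)$ has a finite graded filtration whose factors are subquotients of the modules $H^i_\m(K_k)$ with $k=i+j$. Together with Step 1, this gives the inequality.
\end{proof}

{\sl Proof of Theorem \ref{theorem2}}.
Put $A=\F[V]^G$. Then $\dim A=n\le s$, and $A/(f_1,\ldots,f_s)$ has finite length. By Lemmas \ref{lemma1} and \ref{lemma5},
$$\topdeg\bigl(H_0(f;A)\bigr)\le\max_{0\le i\le n}\ \sum_{t=1}^i(d_t-1)=\sum_{t=1}^n(d_t-1).$$
Homogeneous lifts of a homogeneous basis of $H_0(f;A)$ generate $A$ as a module over $\F[f_1,\ldots,f_s]$. This proves the first assertion.

From now on let $f_1,\ldots,f_s$ be a homogeneous basis of $A_1\oplus\cdots\oplus A_\sigma$, ordered by decreasing degree, and put $b=n(\sigma-1)$. By the definition of $\sigma$, the first assertion applies. So $A$ has minimal homogeneous module generators $u_0=1,u_1,\ldots,u_t$ of degree at most $b$. The $f_i$ and the $u_j$ together generate $A$ as an algebra. Hence $\beta(G,V)\le\max\{\sigma,b\}$.

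Suppose finally that $n\ge2$ and $\sigma\ge2$, so that $\sigma\le b$. Let $S=\F[T_1,\ldots,T_s]$ act on $A$ through $T_i\mapsto f_i$. Lemmas \ref{lemma1} and \ref{lemma5} with $j=1$ give
$$\topdeg\bigl(\operatorname{Tor}_1^S(A,\F)\bigr)\le\max_{0\le i\le n}\bigl(-i+(i+1)\sigma\bigr)=b+\sigma\le2b.$$
Thus the $S$-linear relations among $u_0,\ldots,u_t$ are generated in degree at most $2b$.

Write $u_iu_j=\sum_kc_{ijk}u_k$ with homogeneous $c_{ijk}\in S$. Take variables $U_1,\ldots,U_t$ with $\deg U_i=\deg u_i$, and put $U_0=1$. Let $A'$ be the quotient of $S[U_1,\ldots,U_t]$ by the generating linear relations and by the elements $U_iU_j-\sum_kc_{ijk}U_k$. All these relations have degree at most $2b$. The $S$-module $A'$ is spanned by $U_0,\ldots,U_t$, and these satisfy every $S$-linear relation that $u_0,\ldots,u_t$ satisfy. So the natural surjection $A'\to A$ is an isomorphism.
\qed

\bigskip

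{\sl Proof of Theorem \ref{theorem3}}.
Put $A=\F[V]^G$ and $\sigma=\sigma(G,V)$, and let $f_1,\ldots,f_s$ be a homogeneous basis of $A_1\oplus\cdots\oplus A_\sigma$. By Lemma \ref{lemma2}, we have $H^i_\m(A)=0$ for $i\neq r$ and $a_r(A)\le0$. Lemma \ref{lemma5} gives $\topdeg(H_0(f;A))\le r\sigma$. Hence $A$ is generated by the $f_i$ together with elements of degree at most $r\sigma$.
\qed

\begin{remark}
The vanishing of $A/(f_1,\ldots,f_s)$ above degree $r\sigma$ in the last proof is a statement of Brian\c{c}on--Skoda type, close to the degree bounds for tight closure of Smith \cite{Sm}. Those methods need good singularities, which modular invariant rings do not have in general. For finite groups, Lemma \ref{lemma1} takes their place.
\end{remark}

\section{On the reduction to subgroups}

We can now answer Question \ref{question1}.

\medskip

{\sl Proof of Theorem \ref{theorem1}}.
For either choice of $m$, Lemma \ref{lemma4} gives $\sigma(G,V)\le m$. The function $x\mapsto\max\{x,n(x-1)\}$ is increasing, so Theorem \ref{theorem2} yields
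$$\beta(G,V)\le\max\{m,\,n(m-1)\}\le nm.$$
Now $\sigma(H,V)\le\beta(H,V)$, and $\sigma(G/H)\le[G:H]$ when $H$ is normal. So in both cases $m\le[G:H]\,\beta(H,V)$.
\qed

\bigskip

{\sl Proof of Corollary \ref{corollary1}}.
Let $\Omega$ be the permuted basis. For $\omega\in\Omega$, let $x_\omega\in V^*$ be the restriction of the corresponding coordinate function. These linear forms span $V^*$, and $gx_\omega=x_{g\omega}$. The form $x_\omega$ is a root of $\prod_{\omega'\in G\omega}(T-x_{\omega'})$, whose coefficients are invariants of degree at most $N$. Hence $\sigma(G,V)\le N$, and Theorem \ref{theorem2} applies.
\qed

\bigskip

Repeated use of the inequality in Question \ref{question1} along a chain of subgroups would cost a factor $n$ at each step. If the induction is run on $\sigma$ instead, this factor appears only once.

\begin{corollary}\label{corollary2}
Let $1=N_0\lhd N_1\lhd\cdots\lhd N_t=G$ be a subnormal series. Let $m_i$ be the exponent of $N_i/N_{i-1}$ if this group is abelian of order invertible in $\F$, and its order otherwise. Put $m=m_1\cdots m_t$. Then every $G$-module $V$ of dimension $n\ge1$ satisfies
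$$\beta(G,V)\le\max\{m,\,n(m-1)\}.$$
\end{corollary}

\begin{proof}
We may assume that $\F$ is algebraically closed. An abelian group $Q$ of invertible order acts diagonally in suitable coordinates on any module, and the $\exp(Q)$-th powers of these coordinates are invariant. So $\sigma(Q)\le\exp(Q)$. With Lemma \ref{lemma4}(1), this gives $\sigma(N_i/N_{i-1})\le m_i$ for all $i$. Since $\sigma(N_0,V)=1$, Lemma \ref{lemma4}(2) and induction give $\sigma(G,V)\le m$. Now apply Theorem \ref{theorem2}.
\end{proof}

\section{Lower bounds for the Noether number}

It remains to construct the examples. In the first one, the invariants of $H$ form a polynomial ring, and $G/H$ acts on a subring of it as in Lemma \ref{lemma3}, but with variables of degree $q$.

\medskip

{\sl Proof of Theorem \ref{theorem4}}.
(1) Choose additive subgroups $E\subset E'$ of $\F$ of orders $q$ and $pq$. Put
$$H=E^l,\qquad G=\{(b_1,\ldots,b_l)\in(E')^l:\ b_1\equiv\cdots\equiv b_l\pmod E\}.$$
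Then $[G:H]=p$. Let $G$ act on $\F[V]=\F[x_1,y_1,\ldots,x_l,y_l]$ by $x_i\mapsto x_i+b_iy_i$ and $y_i\mapsto y_i$. This action is faithful.

{\bf Step 1.} We compute the invariants of $H$. The forms
$$X_i=\prod_{a\in E}(x_i+ay_i)$$
are $H$-invariant and have degree $q$. Let $B=\F[X_1,y_1,\ldots,X_l,y_l]$. Each $x_i$ satisfies a monic equation of degree $q$ over $B$. So $B$ is a polynomial ring in $2l$ variables, and $\F(V)$ has degree at most $q^l=|H|$ over the fraction field of $B$. By Galois theory, this fraction field is $\F(V)^H$. Since $B$ is integrally closed and $\F[V]^H$ is integral over it, we get $\F[V]^H=B$. Hence $\beta(H,V)=q$.

{\bf Step 2.} We compute the invariants of $G$. As $E$ is an additive group, the polynomial $P(T)=\prod_{a\in E}(T+a)$ is additive. Fix $b\in E'\setminus E$. Then $P(b)\ne0$, and we put $Y_i=P(b)y_i^q$. The generator $(b,\ldots,b)$ of $G/H$ fixes $y_i$ and sends $X_i=y_i^qP(x_i/y_i)$ to $X_i+Y_i$.

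Let $R=\F[X_1,Y_1,\ldots,X_l,Y_l]^{G/H}$. All the $X_i$ and $Y_i$ have degree $q$. So by Lemma \ref{lemma3}, the largest degree of a minimal generator of $R$ is $ql(p-1)$. The ring $B$ is free over $\F[X_1,Y_1,\ldots,X_l,Y_l]$, with a basis formed by the invariant monomials $y_1^{e_1}\cdots y_l^{e_l}$, $0\le e_i<q$. Therefore
\begin{equation}\label{eq:free}
\F[V]^G=\bigoplus_{0\le e_1,\ldots,e_l<q}R\,y_1^{e_1}\cdots y_l^{e_l}.
\end{equation}
In particular $\beta(G,V)\le ql(p-1)$.

Conversely, \eqref{eq:free} gives an isomorphism of graded algebras
$$\F[V]^G/(y_1,\ldots,y_l)\F[V]^G\cong R/(Y_1,\ldots,Y_l)R.$$
The left side is generated in degree at most $\beta(G,V)$. Homogeneous lifts of its generators, together with the $Y_i$, generate $R$. So $\max\{\beta(G,V),q\}\ge ql(p-1)$. Since $ql(p-1)>q$, we conclude that
$$\beta(G,V)=ql(p-1)=\frac{p-1}{2p}\cdot2l\cdot p\cdot q.$$

(2) Let $G$ consist of the substitutions $x_i\mapsto\zeta_ix_i$ of $\F[x_1,\ldots,x_n]$ with $\zeta_i^d=1$ for all $i$ and $\zeta_1=\zeta_2\cdots\zeta_n$. The invariants are spanned by the monomials $x_1^{e_1}\cdots x_n^{e_n}$ with
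$$e_1+e_i\equiv0\pmod d\qquad(2\le i\le n).$$
All $x_i^d$ are invariant, and every homogeneous invariant of positive degree less than $d$ vanishes at $(1,0,\ldots,0)$. So $\sigma(G,V)=d$.

The monomial $x_1(x_2\cdots x_n)^{d-1}$ is invariant. If it is written as a product of two invariant monomials, then one factor has $e_1=0$. The other exponents of this factor are divisible by $d$ and less than $d$, so the factor is $1$. Hence the monomial is not a polynomial in invariants of smaller degree, and $\beta(G,V)\ge(n-1)(d-1)+1$.
\qed

\section{Concluding remarks}

Let $c_n$ be the supremum of
$$\frac{\beta(G,V)}{n\,[G:H]\,\beta(H,V)}$$
over all fields, all pairs $H\le G$ of finite groups and all $G$-modules $V$ of dimension $n$. Theorem \ref{theorem1} gives $c_n\le1$, and Theorem \ref{theorem4}(1) gives $c_n\ge\frac12$ for even $n\ge6$. We have not closed this gap. By Theorem \ref{theorem4}(2), it cannot be closed by lowering the constant in Theorem \ref{theorem2}.

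\begin{question}
Does $c_n$ tend to $\frac12$ as $n\to\infty$?
\end{question}

\end{document}
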